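\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{(\!(}
\newcommand{\rb}{)\!)}
\newcommand{\lsb}{[\![}
\newcommand{\rsb}{]\!]}
\newcommand{\sqr}{{\sqrt{\,\,\,}}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Mult}{{\mathcal M}ult}
\newcommand{\Aut}{{\mathcal A}ut}
\newcommand{\hB}{\widehat B}
\newcommand{\hK}{\widehat{\Kc}_2}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Res}{\on{Res}}
\newcommand{\tr}{\on{tr}}
\newcommand{\dlog}{\on{dlog}}
\newcommand{\ch}{\on{ch}}
\newcommand{\cl}{{\on{cl}}}
\newcommand{\eps}{\varepsilon}
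\newcommand{\Proof}{\noindent{\sl Proof:} }

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\title{$K_2$ and the formal loop space.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth variety $X$ in characteristic $p$ we prove that the Contou-Carr\`ere symbol identifies the $p$-adic completion of the sheaf $\Kc_2$ with the sheaf of multiplicative functions on the formal loop space of $X$. Over the Witt vectors, the exponentiated action of a closed 2-form is integral exactly when the form is a limit of logarithmic forms. We then classify sheaves of chiral differential operators with divided powers. Over any ring containing $1/2$, their gerbe is induced from the $\Kc_2$-gerbe of $\ch_2(X)$, and in characteristic $p$ its band is the completed $\Kc_2$. So the chiral anomaly detects algebraic cycles which vanish in cohomology. For a rationally connected variety over a number field, such a sheaf exists over some ring of $S$-integers if and only if $\ch_2(X)$ vanishes in the rational Chow group.
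\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction.}

Let $X$ be a smooth complex variety. A sheaf of {\em chiral differential operators} (CDO) on $X$ is a sheaf of vertex algebras glued from free $\beta\gamma$-systems. By the theorem of Gorbounov, Malikov and Schechtman \cite{GMS1,GMS2}, such sheaves form a gerbe whose band is the sheaf $\Omega^{2,\cl}_X$ of closed 2-forms, and whose class is a de Rham version of $\ch_2(X)$. This class is the anomaly of the sigma model with target $X$, see \cite{Nek,Wit}.

Kapranov and Vasserot explained this theorem through the geometry of their formal loop space $\Lc X$, see \cite{KV1,KV4}. A CDO consists of distributions on $\Lc X$ supported on the space of arcs. Its automorphisms are the functions on $\Lc X$ which are multiplicative in pairs of pants. Their logarithms are additive, and by \cite{KV3,KV5} the additive functions are precisely the action functionals $S(\omega)$ of closed 2-forms $\omega$.

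\vskip .2cm

The anomaly has a finer origin than this description shows. The local Riemann--Roch theorem of \cite{KV2} obtains it, through the Contou-Carr\`ere symbol, from the class of $\ch_2$ in the Chow group $CH^2(X)=H^2(X,\Kc_2)$. Most of this class is lost in passing to differential forms. Can $\Kc_2$ and the Chow class be recovered from the loop space, and from the vertex algebras? The purpose of this paper is to show that they can, once one works over a base where logarithms are not available.

\vskip .2cm

Our first result, Theorem \ref{char-p-thm}, says that over a perfect field of characteristic $p$ the sheaf of multiplicative functions on $\Lc X$ is
$$\hK\,\,=\,\,\varprojlim\nolimits_r\,\Kc_2/p^r .$$
The definition of a multiplicative function mentions neither symbols nor the Steinberg relation. There is a companion statement about the functional $S(\omega)$ itself (Theorem \ref{integrality-thm}): the series $\exp S(\omega)$ is $p$-integral if and only if $\omega$ is locally a $p$-adic limit of sums of forms $\dlog u\wedge\dlog v$.

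\vskip .2cm

Over a general base, distributions supported on the arcs form a $\beta\gamma$-system in which the modes of $\beta$ have {\em divided powers}. These algebras are the chiral counterparts of Grothendieck's differential operators. Our main result, Theorem \ref{gerbe-thm}, says that over any $\ZZ[1/2]$-algebra they form a gerbe, induced from the $\Kc_2$-gerbe of $\ch_2(X)$. In characteristic $p>2$ the band is $\hK$, and the obstruction is exactly
$$\ch_2(X)\,\,\in\,\,H^2(X,\hK).$$
In particular, if a sheaf of CDO with divided powers exists, then the cycle $c_1^2-2c_2$ is divisible by all powers of $p$ in $CH^2(X)$.

Over number rings this leads to a Diophantine criterion. Let $X$ be a smooth projective variety over a number field $F$ whose zero-cycles are supported on a curve, for example a rationally connected one. Then a model of $X$ over some ring $\Oc_F[1/M]$ carries a sheaf of CDO with divided powers if and only if $\ch_2(X)=0$ in $CH^2(X)\otimes\QQ$ (Corollary \ref{number-cor}). The proof uses the theorem of the Chudnovskys on $p$-curvature. As an illustration, we attach to a point $P$ of an elliptic curve a threefold which always carries CDO over $F$, but carries integral ones only when $P$ is torsion.

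\vskip .2cm

Let us mention the closest earlier work. The model in weight one is the description of modules over Grothendieck's differential operators by infinite Frobenius descent \cite{Gie}. For reductive groups, factorizing line bundles on the affine Grassmannian were identified with Brylinski--Deligne extensions by $\Kc_2$ in \cite{Gai,TZ}. Theorem \ref{char-p-thm} is a statement in the same spirit, for functions and for arbitrary smooth targets. Characterizations of the Contou-Carr\`ere symbol among {\em multilinear} maps are in \cite{GO}. A relation between $K_2$ and integrality of generating functions appears in \cite{SVW}. The characteristic zero formulas of Subsection \ref{change-subsection} are due to \cite{MSV,GMS1}. The new point there is their integrality. It rests on a closed formula for a change of coordinates (Proposition \ref{szego-prop}), proved by a trace computation of the kind used for tau-functions in \cite{SW}.

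We do not treat CDO at the prime 2, nor sheaves which are not locally $\beta\gamma$-systems. For a general variety over a number field we obtain a necessary condition (Theorem \ref{number-thm}) and a sufficient one, and we do not prove that they coincide.

\vskip .2cm

The paper is organized as follows. Section 1 sets up formal loops, pairs of pants and symbols over an arbitrary ring. In Section 2 we classify multiplicative functions. Section 3 introduces the $\beta\gamma$-system with divided powers and studies its automorphisms and changes of coordinates. In Section 4 we identify the gerbe and draw the consequences, first in characteristic $p$, then over number fields.

\section{Formal loops over a ring.}

\subsection{Functions on the formal loop space.}

Let $\Lambda$ be a commutative ring and $X$ a smooth $\Lambda$-scheme of relative dimension $N$. Differential forms are relative to $\Lambda$, and sheaves are taken in the Zariski topology. A {\em chart} is an open set $U=\Spec A$ of $X$ with \'etale coordinates $x=(x^1,\dots,x^N)$. We also allow $A$ to be a local ring of a chart.

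For a $\Lambda$-algebra $R$, let $R\lb t\rb^\sqr$ be the ring of Laurent series whose coefficients at negative powers of $t$ are nilpotent. A {\em loop} over $R$ is a point $\gamma\in U(R\lb t\rb^\sqr)$, and an {\em arc} is a point of $U(R\lsb t\rsb)$. For $a\in A$ we write $a(t)=\gamma^*a$. By Hensel's lemma, a loop amounts to a point of $U(R)$ together with series $x^i(t)=\sum x^i_nt^n$ in $R\lb t\rb^\sqr$ whose constant terms are the coordinates of this point, cf. \cite[1.6]{KV1}. So the rings of functions on the space of arcs $\Lc^0U$ and on the space of loops $\Lc U$ are
$$B=A[x^i_n;\ n>0],\qquad \hB=B\lsb x^i_n;\ n<0\rsb .$$
An element of $\hB$ is an arbitrary sum $\sum b_m m$, $b_m\in B$, over the monomials $m$ in the {\em polar} variables $x^i_n$, $n<0$. We give $\hB$ the product topology, and denote by $I$ the ideal of functions vanishing on arcs. The {\em degree} of $m$ is the number of its factors. The {\em weight} of $x^i_n$ is $n$. The rings $\hB$ do not depend on the coordinates, and form a sheaf on $X$.

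We write $\gamma^+$ and $\gamma^-$ for the regular and the polar part of $\gamma$ in the given coordinates. If $v$ is a vector of series with coefficients in a nilpotent ideal, then $\gamma+v$ denotes the unique deformation of $\gamma$ with coordinates $x(t)+v(t)$. Put $\partial_{i,n}=\partial/\partial x^i_n$. For $f\in 1+I$ let
$$E_i(f)\,=\,\sum_{n\in\ZZ}\frac{\partial_{i,n}f}{f}\,t^{-n-1}.$$
On each loop this is a Laurent series, and for $\eps^2=0$ we have
\be\label{variation-eq}
f(\gamma+\eps v)\,=\,f(\gamma)\Bigl(1+\eps\Res\sum_i E_i(f)\,v^i\,dt\Bigr).
\ee

\subsection{Pairs of pants.}\label{pants-subsection}

A {\em pair of pants} over $R$ is a point $\Gamma$ of $U$ with values in a ring
$$R\lsb z,t\rsb+\mathfrak n\lsb z,t\rsb\bigl[\tfrac1{t(t-z)}\bigr],$$
where $\mathfrak n\subset R$ is a nilpotent ideal. Expanding $\Gamma$ at $t=0$ and at $t=z$, in the parameters $t$ and $t-z$, gives two loops $\Gamma_0$, $\Gamma_z$ over $R\lb z\rb$. Expanding in powers of $z$ gives a compatible system $\Gamma_\infty$ of loops over the rings $R[z]/z^r$. Thus $f(\Gamma_\infty)\in R\lsb z\rsb$ for any $f\in\hB$.

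\begin{Defi}\label{mult-def}
A function $f\in 1+I$ is {\em multiplicative} if:

(a) it is invariant under the substitutions $t\mapsto c_1t+c_2t^2+\cdots$, $c_1\in R^\times$;

(b) $f(\Gamma_0)f(\Gamma_z)\in R\lsb z\rsb$ for each pair of pants $\Gamma$.

\noindent A function $h\in I$ is {\em additive} if it satisfies the same conditions with a sum in place of the product.
\end{Defi}

These conditions are what remains of the factorization conditions of \cite{KV3,KV5} for two points, on the formal neighborhood of the diagonal. We will also meet the stronger identity
\be\label{pants-eq}
f(\Gamma_\infty)\,=\,f(\Gamma_0)\,f(\Gamma_z).
\ee

In coordinates, each pair of pants can be written as $\Gamma'+\nu/(t(t-z))^m$ with $\Gamma'\in U(R\lsb z,t\rsb)$ and $\nu\in\mathfrak n\lsb z,t\rsb^N$. It is therefore a specialization of a universal pair of pants over $Q/\mathfrak q^e$, for some $m$ and $e$. Here $Q$ is the polynomial ring over $A$ in the remaining coefficients of $\Gamma'$ and in those of $\nu$, and $\mathfrak q$ is generated by the latter. So (b) and \eqref{pants-eq} are systems of identities in the ring $\widehat Q=\varprojlim Q/\mathfrak q^e$. This ring is a product of free $A$-modules, and it is reduced if $A$ is. The same applies to (a). Modulo $\mathfrak q^e$, these identities involve only finitely many coefficients of $f$. We deduce the following.

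\begin{lem}\label{universal-lem}
Multiplicative functions form a sheaf $\Mult_X$ of closed subgroups of $1+I$. If $A$ is torsion-free, then multiplicativity can be checked over $A\otimes\QQ$. If $A$ is a reduced ring of characteristic $p$ and $g^p$ is multiplicative, $g\in 1+I$, then so is $g$. The same holds for additive functions, and for the identity \eqref{pants-eq}. \qed
\end{lem}

\subsection{The action and the symbol.}

Suppose first that $\Lambda\supset\QQ$, and let $\omega=\sum_{i<j}\omega_{ij}dx^i\wedge dx^j$ be a closed 2-form. The 1-form $v\mapsto\Res\omega(v,\dot\gamma)dt$ on $\Lc U$ is closed and vanishes on $\Lc^0U$. Its primitive $S(\omega)\in I$ is the {\em action functional} of \cite{KV3,KV5}. Equivalently, $f=\exp S(\omega)$ is the unique element of $1+I$ such that
\be\label{local-eq}
E_i(f)\,=\,\sum_j\omega_{ij}(t)\,\dot x^j(t),\qquad i=1,\dots,N.
\ee

\begin{lem}\label{action-lem}
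The function $\exp S(\omega)$ is multiplicative and satisfies \eqref{pants-eq}.
\end{lem}

\Proof Condition (a) follows from the invariance of the residue. Given $\Gamma$, consider the path $\Gamma^\lambda=\Gamma'+\lambda\nu/(t(t-z))^m$, and put $\phi=\int_0^1\omega(\partial_\lambda\Gamma^\lambda,\partial_t\Gamma^\lambda)\,d\lambda$. The integrand is a polynomial in $\lambda$. The values of $S(\omega)$ on $\Gamma_\infty,\Gamma_0,\Gamma_z$ are the residues of the three expansions of $\phi\,dt$. The first residue is the sum of the other two. \qed

\vskip .2cm

Now let $\Lambda$ be arbitrary. A unit of $R\lb t\rb^\sqr$ has a unique expansion $u=u_0\prod_{i\neq0}(1-u_it^i)$, where the $u_i$, $i<0$, are nilpotent and almost all zero. The {\em Contou-Carr\`ere symbol} \cite{CC} of two such units is
$$(u,v)\,=\,\prod_{i,j>0}\biggl(\frac{1-u_i^{j/d}v_{-j}^{i/d}}{1-u_{-i}^{j/d}v_j^{i/d}}\biggr)^{d},\qquad d=\gcd(i,j).$$
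If $R\supset\QQ$, it equals $\exp\Res\bigl(\log(u/u_0)\dlog v\bigr)$. There is a natural homomorphism $K_2(R\lb t\rb)\to R^\times$ taking $\{u,v\}$ to $(u,v)$. For both facts see \cite[\S\S2, 7]{OZ}. Evaluating on loops, we get a morphism of sheaves $\sigma:\Kc_2\to 1+I$.

\begin{prop}\label{symbol-prop}
For a section $\kappa$ of $\Kc_2$, the function $\sigma(\kappa)$ is multiplicative. It satisfies \eqref{pants-eq}, and it satisfies \eqref{local-eq} with $\omega=\dlog\kappa$.
\end{prop}

\Proof The group $K_2$ of a local ring is generated by symbols \cite{SD}. So it is enough to treat the universal symbol $\{u,v\}$ on $\GG_m^2$ over $\ZZ$. By Lemma \ref{universal-lem} we can then work over $\QQ$. Differentiating the exponential formula gives $\sigma\{u,v\}=\exp S(\dlog u\wedge\dlog v)$, and Lemma \ref{action-lem} applies. \qed

\section{Multiplicative functions.}

\subsection{The 2-form of a multiplicative function.}

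Over $\CC$, the following form is the tangential 2-form of \cite{KV5}. The argument below works over any ring.

\begin{prop}\label{form-prop}
For each multiplicative function $f$ there is a unique closed 2-form $\omega=\omega_f$ for which \eqref{local-eq} holds. The coefficient of $x^i_{-1}$ in $f$ is $\sum_j\omega_{ij}x^j_1$.
\end{prop}

\noindent{\sl Proof, first step:} Let $f_i\in B$ be the coefficient of $x^i_{-1}$. As $f$ is invariant under dilations of $t$, it has weight 0. So $f_i$ has weight 1, that is, $f_i=\sum_j\omega_{ij}x^j_1$ with some $\omega_{ij}\in A$.

Let $\gamma$ be a loop and $m\geqslant0$. Let $\Gamma$ be the pair of pants obtained by adding $\eps t^{-m}(t-z)^{-1}$ to the $i$th coordinate of $\gamma$. Write $E(t)$ for the value of $E_i(f)$ on $\gamma$. By \eqref{variation-eq},
$$f(\Gamma_0)\,=\,f(\gamma)\bigl(1-\eps\,[z^{-m}E(z)]_{<0}\bigr),$$
where the bracket denotes the polar part in $z$. The loop $\Gamma_z$ is a deformation of the arc $\gamma(z+t)$, and its only non-zero polar coordinate is $x^i_{-1}=\eps z^{-m}$. Hence
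$$f(\Gamma_z)\,=\,1+\eps z^{-m}\sum_j\omega_{ij}(z)\dot x^j(z).$$
So $z^{-m}\bigl(\sum_j\omega_{ij}(z)\dot x^j(z)-E(z)\bigr)$ has no pole. As $m$ is arbitrary, \eqref{local-eq} follows.

\vskip .2cm

\noindent{\sl Second step:} Put $\ell_{i,n}=\partial_{i,n}f/f=\Res t^n\sum_j\omega_{ij}\dot x^jdt$. On constant loops, the equality $\partial_{j,1}\ell_{i,-1}=\partial_{i,-1}\ell_{j,1}$ reads $\omega_{ij}=-\omega_{ji}$. On arcs, the equality $\partial_{k,0}\ell_{i,-1}=\partial_{i,-1}\ell_{k,0}$ reads
$$\sum_j\partial_k\omega_{ij}\,x^j_1\,=\,\sum_j(\partial_i\omega_{kj}-\partial_j\omega_{ki})\,x^j_1 ,$$
where $\partial_i=\partial/\partial x^i$. If $1/2\in\Lambda$, this shows that $\omega$ is a closed 2-form.

\vskip .2cm

\noindent{\sl Third step:} In general we must also check that $\omega_{ii}=0$. Consider the loop $x+at^{-1}$ over $A[a^1,\dots,a^N]/(a)^3$. On this loop $f=1$, because $f$ has weight 0. The substitution $t\mapsto t/(1+t^2)$ takes it to $x+at^{-1}+at$, where $f=1+\sum\omega_{ij}a^ia^j$. So this quadratic form is zero. \qed

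\vskip .2cm

If $h$ is additive, then $1+\eps h$ is multiplicative over $\Lambda[\eps]$. We write its 2-form as $\eps\omega_h$. For example, a 1-form $\eta$ gives an additive function $h_\eta=\Res\gamma^*\eta$, whose 2-form is $d\eta$.

\subsection{Characteristic $p$.}

Let $\Lambda=k$ be a perfect field of characteristic $p>0$. The Cartier operator on closed 2-forms is given by
$$(C\omega)_{ij}^p\,=\,\partial_i^{p-1}\partial_j^{p-1}\omega_{ij}.$$
Indeed, the right hand side vanishes on exact forms, and equals $c^p$ on the form $c^p(x^ix^j)^{p-1}dx^i\wedge dx^j$. Let $\Omega^2_{\log}$ be the sheaf of closed 2-forms fixed by $C$. We use the fact that
\be\label{BKG-eq}
\dlog:\ \Kc_2/p\,\longrightarrow\,\Omega^2_{\log}\quad\text{is an isomorphism.}
\ee
This is the theorem of Bloch--Kato--Gabber for regular local rings, see \cite[\S0.1]{Mor}, combined with \cite[0.2.4.2]{Ill}.

\begin{lem}\label{cartier-lem}
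If $f\in1+I$ satisfies \eqref{local-eq} for a closed 2-form $\omega$, then $C\omega=\omega$. If $h$ is additive, then $C\omega_h=0$.
\end{lem}

\Proof Fix $i\neq j$. Restrict $f$ to the loops with $x^i(t)=x^i+at^{-1}$, $x^j(t)=x^j+bt$, the other coordinates being constant. By \eqref{local-eq} and Taylor's formula,
$$\ell\,:=\,\partial_af/f\,=\,b\sum_{m\geqslant0}(ab)^m\,\partial_i^{[m]}\partial_j^{[m]}\omega_{ij},$$
where $\partial^{[m]}$ is the divided derivative. Since $\partial_a^p=0$, the operator $\partial_a+\ell=f^{-1}\circ\partial_a\circ f$ has zero $p$th power. By Jacobson's formula this means that $\ell^p+\partial_a^{p-1}\ell=0$. Setting $a=0$ and using $(p-1)!=-1$, we get $\omega_{ij}^p=\partial_i^{p-1}\partial_j^{p-1}\omega_{ij}$. In the additive case $\ell=\partial_ah$, and we use $\partial_a^{p-1}\ell=0$ instead. \qed

\begin{thm}\label{char-p-thm}
Let $X$ be a smooth variety over a perfect field of characteristic $p>0$. The Contou-Carr\`ere symbol extends to an isomorphism of sheaves
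$$\sigma:\ \hK=\varprojlim\nolimits_r\Kc_2/p^r\,\,\longrightarrow\,\,\Mult_X .$$
\end{thm}

\Proof By Proposition \ref{form-prop} and Lemma \ref{cartier-lem}, $f\mapsto\omega_f$ is a homomorphism $\Mult_X\to\Omega^2_{\log}$. Suppose that $\omega_f=0$. Then all the $\partial_{i,n}f$ vanish, by \eqref{local-eq}. The $x^i_n$, $n\geqslant 0$, form a $p$-basis of $B$, so $f=g^p$ with $g\in1+I$. By Lemma \ref{universal-lem}, $g$ is multiplicative. Thus the second arrow in
$$\Kc_2/p\,\buildrel\sigma\over\longrightarrow\,\Mult_X/p\,\longrightarrow\,\Omega^2_{\log}$$
is injective. The composition is \eqref{BKG-eq}, so both arrows are isomorphisms.

The ring $\hB$ is reduced, so $\Mult_X$ has no $p$-torsion. By induction on $r$ it follows that $\sigma:\Kc_2/p^r\to\Mult_X/p^r$ is an isomorphism.

It remains to see that $\Mult_X=\varprojlim\Mult_X/p^r$. A $p^r$th power in $1+I$ is equal to 1 modulo terms of degree $\geqslant p^r$. This gives injectivity. It also shows that a compatible system of sections, locally represented by functions $f_r$, has a well defined coefficientwise limit $f\in1+I$. In any bounded range of degrees $f$ coincides locally with a multiplicative function, so $f$ is multiplicative. For the same reason, $f/f_r$ contains only $p^r$th powers of monomials, and its coefficients are locally, hence globally, $p^r$th powers. So $f/f_r=g^{p^r}$, and $g$ is multiplicative by Lemma \ref{universal-lem}. Thus $f$ represents the given system. \qed

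\vskip .2cm

We will need the following more explicit form of the argument.

\begin{cor}\label{expansion-cor}
Let $A$ be a local ring of $X$. Each multiplicative function over $A$ has the form $\prod_{m\geqslant0}\sigma(\kappa_m)^{p^m}$ with $\kappa_m\in K_2(A)$. Each additive function has the form $\sum_{m\geqslant0}h_{\eta_m}^{p^m}$ with $\eta_m\in\Omega^1_A$.
\end{cor}

\Proof We have seen that $f=\sigma(\kappa_0)g^p$ with $g$ multiplicative. If $h$ is additive, then $C\omega_h=0$, so $\omega_h=d\eta_0$. Hence $h-h_{\eta_0}$ is the $p$th power of an additive function. Now iterate. \qed

\subsection{Integrality of the exponentiated action.}

Let $\Lambda=W(k)$ be the ring of Witt vectors of $k$.

\begin{thm}\label{integrality-thm}
Let $X$ be smooth over $W(k)$, and let $\omega$ be a closed 2-form on $X$. The following are equivalent.

(i) In each chart, the coefficients of $\exp S(\omega)$ lie in $B\subset B[1/p]$.

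(ii) For each $r$ and each point $\xi$ of the special fiber, $\omega$ is congruent modulo $p^r$ to a sum of forms $\dlog u\wedge\dlog v$ with $u,v\in\Oc_{X,\xi}^\times$.
\end{thm}

\Proof Both conditions can be checked over the local rings $A=\Oc_{X,\xi}$. If $\omega'$ is a closed form over $A$, then the derivatives of $S(\omega')$ are integral. By Euler's formula, its part of degree $e$ lies in $\frac1e\hB$. Therefore:

\vskip .1cm

\noindent $(*)$ As $r\to\infty$, each coefficient of $\exp S(p^r\omega')-1$ tends to 0 $p$-adically, uniformly in $\omega'$.

\vskip .1cm

\noindent If $\omega=\dlog\kappa+p^r\omega'$, then $\exp S(\omega)=\sigma(\kappa)\exp S(p^r\omega')$. So (ii) implies (i).

Assume (i) and fix $r$. Let $M$ be the group of multiplicative functions over $A/p^r$, and let $\Sigma\subset M$ be the closure of the image of $K_2(A)$. The reduction of $\exp S(\omega)$ lies in $M$, by Lemmas \ref{universal-lem} and \ref{action-lem}. The 2-form of a function is determined by finitely many of its coefficients. So it is enough to prove that $\Sigma=M$. We show by induction on $s\leqslant r$ that each $f\in M$ is congruent modulo $p^s$ to an element of $\Sigma$.

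For $s=1$, apply Corollary \ref{expansion-cor} and lift the $\kappa_m$, which are products of symbols. The product $\prod\sigma(\kappa_m)^{p^m}$ converges in $M$ by $(*)$.

For the inductive step we can assume that $f=1+p^sh$ with $1\leqslant s<r$. The reduction of $h$ modulo $p$ is additive, as one sees in the universal rings of Subsection \ref{pants-subsection}. Write it as $\sum_m h_{\eta_m}^{p^m}$. Lift each $\eta_m$ to a finite sum of forms $a\dlog b$, with $a\in A$, $b\in A^\times$. Let $g_m$ be the product of the corresponding functions $\sigma\{1+p^sa^{p^m},b\}$. The 2-form of $g_m$ is divisible by $p^m$. So, by $(*)$, the product $\prod g_m$ converges to an element of $\Sigma$. Next, we have the identities
$$(1+\eps a,b)=1+\eps\Res a\dlog b,\qquad \Res a^p\dlog b\equiv(\Res a\dlog b)^p\pmod p .$$
The first follows from the exponential formula over $\QQ[\eps]$. Both sides of the second are additive in $a$ and in $\dlog b$, and it is checked directly for $a=ct^n$, $b=1-c't^i$. They give $g_m\equiv1+p^sh_{\eta_m}^{p^m}$ modulo $p^{s+1}$. Hence $\prod g_m\equiv f$ modulo $p^{s+1}$. \qed

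\section{Chiral differential operators with divided powers.}

\subsection{The local model.}\label{model-subsection}

Let $\Lambda$ be arbitrary and $(U,x)$ a chart. We define $\Dc_x$ to be the $\hB$-module of continuous $B$-linear maps $\hB\to B$. It is the module of distributions on $\Lc U$ supported on the arcs. Let $x^+$ be the universal arc, and let $s=(\sum_{n<0}s^i_nt^n)_i$ be a polar part with indeterminate nilpotent coefficients. Denote by $\delta_s$ the functional $F\mapsto F(x^++s)$, so that $F\delta_s=F(x^++s)\delta_s$. Expanding
$$\delta_s\,=\,\sum_{(k_{i,n})}\,\prod_{i,\ n<0}(-s^i_n)^{k_{i,n}}\,\beta_{i,n}^{[k_{i,n}]}\,=\,\exp\Bigl(-\sum s^i_n\beta_{i,n}\Bigr),$$
we identify $\Dc_x$ with the divided power algebra over $B$ on symbols $\beta_{i,n}$, $n<0$, of weight $-n$. The part of weight 0 is $A$.

For two polar parts $r,s$ consider the pair of pants
\be\label{special-pants-eq}
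\Gamma\,=\,x^+(t)+r(t)+s(t-z).
\ee
We define vertex operators on $\Dc_x$ by the following identity of power series in the coefficients of $r$ and $s$:
\be\label{Y-eq}
Y(b\,\delta_s,z)\,c\,\delta_r\,\,=\,\,b(\Gamma_z^+)\,c(\Gamma_0^+)\,\delta_{\Gamma_\infty^-},\qquad b,c\in B.
\ee

Put $\beta_{i,n}=\partial_{i,n}$ for $n\geqslant0$, acting on $B$. Then $[\beta_{i,n},F]=\partial_{i,n}F$ for all $n\in\ZZ$ and $F\in\hB$. Let $s^\infty$ and $s^0$ be the expansions of $s(t-z)$ in powers of $z$ and of $t$ respectively. If $\Lambda\supset\QQ$, then \eqref{Y-eq} says that
$$Y(b\,\delta_s,z)=\exp\Bigl(-\sum_{n<0}s^{\infty,i}_n\beta_{i,n}\Bigr)\circ b\bigl(\gamma(z+t)\bigr)\circ\exp\Bigl(\sum_{n\geqslant0}s^{0,i}_n\beta_{i,n}\Bigr).$$
This is the generating function of the normally ordered products of the fields $\beta_i(z)=\sum\beta_{i,n}z^{-n-1}$ and $a(z)$, $a\in A$, and of their derivatives. So in this case $\Dc_x$ is the usual $\beta\gamma$-system of the chart \cite{MSV,GMS2}.

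In general, write $\Lambda$ as a quotient of a torsion-free ring $\Lambda'$, chosen to contain $1/2$ if $\Lambda$ does. An \'etale $\Lambda[x]$-algebra lifts to an \'etale $\Lambda'[x]$-algebra \cite[Tag 04D1]{Sta}. We call this a {\em torsion-free lifting} of the chart. Over it, $\Dc_x$ embeds into $\Dc_x\otimes\QQ$, and \eqref{Y-eq} commutes with base change. Hence $\Dc_x$ is a graded vertex algebra over any $\Lambda$, in the sense of Borcherds \cite{Bor}. Varying $U$, we get a sheaf.

\begin{Defi}
A {\em sheaf of CDO with divided powers} on $X$ is a sheaf of graded vertex $\Lambda$-algebras with weight zero part $\Oc_X$, which is locally isomorphic to a sheaf $\Dc_x$. Here and below, isomorphisms are required to preserve the grading and to be the identity on $\Oc_X$.
\end{Defi}

The field $Y(a,z)$, $a\in A$, is multiplication by $a(z)$. The coefficients of these series generate a dense subalgebra of $\hB$: they include the $x^i_n$, and the constant term of $a(z)$ equals $a$ modulo $I$. Therefore {\em every isomorphism $\Dc_y\to\Dc_x$ is $\hB$-linear}.

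\subsection{Automorphisms.}

Write $\beta_i=\beta_{i,-1}\in\Dc_x$. We identify $\Omega^1_A$ with the weight 1 part of $B$, by $dx^j=x^j_1$.

\begin{prop}\label{aut-prop}
(a) The automorphisms of $\Dc_x$ are the multiplications by those $f\in1+I$ of weight 0 which satisfy \eqref{pants-eq} for the pants \eqref{special-pants-eq}. They form a sheaf $\Aut$ containing $\sigma(\Kc_2)$. It is uniquely $n$-divisible if $n$ is invertible in $\Lambda$.

(b) Let $1/2\in\Lambda$. Each $f\in\Aut$ satisfies \eqref{local-eq} for a closed 2-form $\omega=\omega_f$, and $f\beta_i=\beta_i-\sum_j\omega_{ij}dx^j$.

(c) If $\Lambda\supset\QQ$, then $\Aut\simeq\Omega^{2,\cl}$. If $\Lambda$ is a perfect field of characteristic $p>2$, then $\Aut=\Mult\simeq\hK$.
\end{prop}

\Proof (a) A $\hB$-linear endomorphism of $\Dc_x$ is determined by its composition with evaluation at $1\in\hB$. This composition lies in $\on{Hom}_B(\Dc_x,B)=\hB$. So the endomorphism is multiplication by some $f\in\hB$. It preserves the vacuum if and only if $f\in 1+I$, and the grading if and only if $f$ has weight 0. Applying $f$ to the right hand side of \eqref{Y-eq} multiplies it by $f(\Gamma_\infty)$. Applying $f$ to both arguments multiplies it by $f(\Gamma_z)f(\Gamma_0)$. This proves the first claim. The second is Proposition \ref{symbol-prop}, and $n$th roots are given by the binomial series.

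(b) Take for $s$ the vector with $i$th entry $\eps t^{-1}$ and other entries 0, and put $\gamma=x^++r$. In the notation of the proof of Proposition \ref{form-prop}, the coefficient of $\eps$ in \eqref{pants-eq} gives
$$[E(z)]_{\geqslant0}\,=\,-[E(z)]_{<0}+\sum_j\omega_{ij}(z)\dot x^j(z).$$
This is \eqref{local-eq}. The second step of that proof shows that $\omega$ is a closed 2-form. The formula for $f\beta_i$ is the linear term of $f\delta_s=f(x^++s)\delta_s$.

(c) The first claim follows from (b) and Lemma \ref{action-lem}. For the second, note that the proof of Theorem \ref{char-p-thm} used three properties of $\Mult$. It contains the symbols, its sections satisfy \eqref{local-eq}, and it obeys Lemma \ref{universal-lem}. All three hold for $\Aut$. \qed

\subsection{Changes of coordinates in characteristic zero.}\label{change-subsection}

In this subsection $\Lambda\supset\QQ$. We recall the formulas of \cite{MSV,GMS1}, with proofs, since the constants will matter. Let $y$ be a second coordinate system on $U$. Let $g$ be the matrix with entry $g^j_i=\partial x^j/\partial y^i$ in row $j$ and column $i$. Put $\theta=dg\cdot g^{-1}$ and $\theta_i=\iota_i\theta$, where $\iota_i$ is contraction with $\partial/\partial y^i$. By the symmetry of second derivatives,
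\be\label{theta-eq}
(\theta_i)^j_l\,=\,\partial g^j_i/\partial x^l .
\ee
Let $\mu$ be a 2-form. We say that a homomorphism $\Dc_y\to\Dc_x$, identical on $A$, has {\em type} $(g,\mu)$ if it takes the generators $\beta_i$ of $\Dc_y$ to
$$\widetilde\beta_i\,=\,\sum_j\beta_{j,-1}\,g^j_i+\tfrac12\tr(\theta_i\theta)-\iota_i\mu .$$
It is determined by its type. By Proposition \ref{aut-prop}(b), the automorphism $\exp S(\omega)$ has type $(1,\omega)$.

\begin{lem}\label{type-lem}
Types compose according to the group law
\be\label{PW-eq}
(g,\mu)(g',\mu')\,=\,\bigl(gg',\ \mu+\mu'+\tfrac12\tr(g^{-1}dg\wedge dg'\,g'^{-1})\bigr).
\ee
\end{lem}

\Proof Put $\alpha=g^{-1}dg$ and $\alpha'=dg'\,g'^{-1}$. Let the index $k$ denote contraction with the $k$th coordinate field of the third coordinate system. For $b,c\in A$ we have
$$(\beta_{j,-1}b)_{(-1)}c\,=\,\beta_{j,-1}(bc)+(\partial c/\partial x^j)\,db .$$
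By this rule and \eqref{theta-eq} for $g'$, the composition takes the $k$th generator to
$$\sum_j\beta_{j,-1}(gg')^j_k+\tr(\alpha'_k\alpha)+\tfrac12\tr(\alpha_k\alpha+\alpha'_k\alpha')-\iota_k(\mu+\mu').$$
The two trace terms add up to $\frac12\tr\bigl((\alpha+\alpha')_k(\alpha+\alpha')\bigr)-\frac12\iota_k\tr(\alpha\wedge\alpha')$. It remains to note that $\alpha+\alpha'$ is conjugate to $d(gg')(gg')^{-1}$. \qed

\vskip .2cm

Call a change of coordinates {\em elementary} if $y^i=x^i$ for all $i$ except one, say $i_0$. Then $g$ differs from the identity only in row $i_0$. The matrix $\theta$ vanishes outside this row, and its diagonal entry there is $d\ell$. Here $u=\det g$ and $\ell=\log u$; only derivatives of $\ell$ will occur.

\begin{lem}\label{elementary-lem}
For an elementary change there is an isomorphism $\Phi:\Dc_y\to\Dc_x$ of type $(g,0)$. Its inverse has type $(g^{-1},0)$.
\end{lem}

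\Proof Put $\ell_i=\partial\ell/\partial y^i$. Then $\widetilde\beta_i=b_i+a_i$, where $b_i=\sum_j\beta_{j,-1}g^j_i$ and $a_i=\frac12\ell_i\,d\ell$. Wick's theorem and \eqref{theta-eq} give
$$b_{i(1)}b_k=-\tr(\theta_i\theta_k)=-\ell_i\ell_k,\qquad b_{i(0)}b_k=-\tr(d\theta_i\,\theta_k)=-\ell_k\,d\ell_i .$$
Further, with $L_i$ the Lie derivative along $\partial/\partial y^i$,
$$b_{i(1)}a_k+a_{i(1)}b_k=\iota_ia_k+\iota_ka_i=\ell_i\ell_k,\qquad b_{i(0)}a_k+a_{i(0)}b_k=L_ia_k-\iota_kda_i=\ell_k\,d\ell_i .$$
So the fields $\widetilde\beta_i(z)$ commute with each other. Their commutators with functions are the derivatives along the $y^i_n$. Hence $\Phi$ exists. It is invertible by Lemma \ref{type-lem}, since $(g,0)(g^{-1},0)=(1,0)$. \qed

\subsection{Integrality of elementary changes.}

Let $1/2\in\Lambda$, and consider an elementary change. On a loop we have a unique factorization $u(t)=u_+u_-$, where $u_+\in R\lsb t\rsb^\times$ and $u_--1$ is a polar part with nilpotent coefficients. The binomial series defines a function
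$$H\,=\,(u_+,u_-)^{1/2}\,\in\,1+I .$$
Let $s$ be a polar part with nilpotent coefficients. The locus $\{y^-=s\}$ in $\Lc U$ is parametrized by $y^+$, and the map $y^+\mapsto x^+$ on it is the identity modulo $s$. So this locus is a graph $\{x^-=\rho\}$, where the coefficients of $\rho$ lie in $B\lsb s\rsb$ and vanish at $s=0$. Denote by $\delta^y_s$ the generating series for $\Dc_y$.

\begin{prop}\label{szego-prop}
If $\Lambda\supset\QQ$, the isomorphism of Lemma \ref{elementary-lem} is given by
$$\Phi(b\,\delta^y_s)\,=\,b(y^+)\,H\,\delta_\rho,\qquad b\in B.$$
Over any $\ZZ[1/2]$-algebra this formula defines an isomorphism $\Phi:\Dc_y\to\Dc_x$.
\end{prop}

\Proof The second claim follows from the first, applied to $\Phi$ and to $\Phi^{-1}$ on a torsion-free lifting. For the first, by $\hB$-linearity we can take $b=1$. We work with finitely many $s^i_n$, modulo a power of the ideal they generate, so that all the sums below are finite.

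\vskip .2cm

\noindent{\sl First step: a differential equation.} Replace $s$ by $\lambda s$, and let a dot denote $d/d\lambda$. Then $\psi=\Phi(\delta^y_{\lambda s})$ is the unique solution of
$$\dot\psi=-V\psi,\qquad\psi|_{\lambda=0}=1,\qquad\text{where}\quad V=\Res\sum_is^i(t)\widetilde\beta_i(t)\,dt .$$
Let $D=\sum s^i_n\,\partial/\partial y^i_n$, a derivation of $\hB$. In the coordinates $x$ write
$$D=\sum_\mu v^\mu\partial_\mu+\sum_\nu v^\nu\partial_\nu ,$$
where $\mu$ runs over the pairs $(j,n)$ with $n<0$, and $\nu$ over those with $n\geqslant0$. The functions $v$ are the coefficients of the series $g(t)s(t)$. By the definition of normal ordering,
$$V\,=\,\sum_\mu\beta_\mu v^\mu+\sum_\nu v^\nu\beta_\nu+\tfrac12\Res(D\ell\cdot d\ell).$$
Let $h$ be the restriction of $H$ to the graph $\{x^-=\rho\}$, so that $H\delta_\rho=h\delta_\rho$. We have $\beta_\nu\delta_\rho=-\sum_\mu(\partial_\nu\rho^\mu)\beta_\mu\delta_\rho$ and $v^\nu\beta_\mu=\beta_\mu v^\nu-\partial_\mu v^\nu$. Therefore
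\begin{multline*}
\Bigl(\frac d{d\lambda}+V\Bigr)h\delta_\rho\,=\,h\sum_\mu\Bigl(v^\mu-\dot\rho^\mu-\sum_\nu v^\nu\partial_\nu\rho^\mu\Bigr)\beta_\mu\delta_\rho\\
+\Bigl(\dot h+\sum_\nu v^\nu\partial_\nu h+hT+\tfrac12h\Res(D\ell\cdot d\ell)\Bigr)\delta_\rho,
\qquad T=\sum_{\mu,\nu}\partial_\nu\rho^\mu\,\partial_\mu v^\nu ,
\end{multline*}
where the coefficients on the right are restricted to the graph. The graph moves by the flow of $D$. So the first sum vanishes, and $\dot h+\sum v^\nu\partial_\nu h$ is the restriction of $DH$. It remains to prove that on the graph
\be\label{H-eq}
DH/H\,=\,-T-\tfrac12\Res(D\ell\cdot d\ell).
\ee

\noindent{\sl Second step: the trace.} Let $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ be the module of vector-valued Laurent series, split into regular and polar parts, and let $\pi$ be the projection to $\mathcal H_+$. The matrix $(\partial_\nu\rho^\mu)$ is the operator $P:\mathcal H_+\to\mathcal H_-$ whose graph is the tangent space to $\{y^-=\lambda s\}$, that is, $g(t)\mathcal H_+$. By \eqref{theta-eq}, the matrix $(\partial_\mu v^\nu)$ is a block of the multiplication by $\Theta=\sum s^i(t)\theta_i(t)$. So $T=\tr(\Theta P\pi)$.

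The operator $\Theta$ takes values in the $i_0$th component of $\mathcal H$, and acts on this component by $D\ell$. The matrix $g$ preserves the same component and acts on it by $u$. So $T$ can be computed on this component alone. There the graph of $P$ is $u_-\mathcal H_+$. As $u_-$ preserves $\mathcal H_-$, the projection to this graph along $\mathcal H_-$ is
$$\pi+P\pi\,=\,u_-\pi u_-^{-1}.$$
Hence $P\pi=[u_-,\pi]u_-^{-1}$. One checks on monomials that $\tr(a[b,\pi])=-\Res a\,db$. Putting $\ell_\pm=\log u_\pm$, we get $T=-\Res(D\ell\cdot d\ell_-)$. So the right hand side of \eqref{H-eq} equals
$$\tfrac12\Res(D\ell_+\,d\ell_--D\ell_-\,d\ell_+)\,=\,\tfrac12D\Res(\ell_+\,d\ell_-).$$
This is $DH/H$, by the exponential formula for $(u_+,u_-)$. \qed

\section{The anomaly as an algebraic cycle.}

\subsection{The gerbe of chiral differential operators.}

From now on $1/2\in\Lambda$. Consider the central extension of sheaves
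$$1\longrightarrow\Kc_2\longrightarrow St(\Oc_X)\longrightarrow SL(\Oc_X)\longrightarrow1 .$$
We write $\mathbf e_{ij}(a)$ for the Steinberg generators, and $\mathbf h_{ij}(u)$ for the standard lifts of the matrices $\on{diag}(u,u^{-1})$. Thus $\{u,v\}=\mathbf h_{ij}(uv)\mathbf h_{ij}(u)^{-1}\mathbf h_{ij}(v)^{-1}$, see \cite[\S9]{Mil}. Let $\widetilde G$ be the pullback of this extension under
$$\jmath:\ GL_N(\Oc_X)\longrightarrow SL(\Oc_X),\qquad g\mapsto\on{diag}(g,{}^tg^{-1}).$$
Local lifts to $\widetilde G$ of the frame bundle of $X$ form a $\Kc_2$-gerbe. We denote its class by $c(X)\in H^2(X,\Kc_2)$. Over a field we have $H^2(X,\Kc_2)=CH^2(X)$, and the coboundary map of the Steinberg extension is the second Chern class up to sign \cite{Blo,Gil}. So, up to a universal sign,
$$c(X)\,=\,-c_2(T_X\oplus T^*_X)\,=\,c_1^2-2c_2\,=\,2\ch_2(X).$$

The Jacobian matrix $g$ of an elementary change of the $i$th coordinate is the product of a diagonal matrix, with $i$th entry $u$, and of elementary matrices $e_{ij}(a_j)$, $j\neq i$. We lift it to
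$$\widetilde g\,=\,\mathbf h_{i,i+N}(u)\prod_{j\neq i}\mathbf e_{ij}(a_j)\,\mathbf e_{j+N,i+N}(-a_j)\,\in\,\widetilde G.$$

\begin{lem}\label{chain-lem}
Consider a closed chain of elementary changes, with Jacobian matrices $g_1,\dots,g_m$ and isomorphisms $\Phi_1,\dots,\Phi_m$. Put $\kappa=\widetilde g_1\cdots\widetilde g_m\in\Kc_2$. Then
$$\Phi_1\circ\cdots\circ\Phi_m\,=\,\sigma(\kappa)^{1/2}.$$
\end{lem}

\Proof Take a torsion-free lifting of the chart, and choose one lift for each function occurring as a coordinate in the chain. After inverting the Jacobians we get a closed chain of elementary changes on the lifting. So we can assume that $\Lambda$ is torsion-free, and then that $\Lambda\supset\QQ$.

Let $\mathcal G_n$ be the group of pairs $(g,\mu)$, $g\in GL_n$, with the law \eqref{PW-eq}. The trace term in this law vanishes if both matrices are triangular for the same ordering of the indices and one of them is unipotent. Each Steinberg relation takes place in a unitriangular group. So $\mathbf e_{ij}(a)\mapsto(e_{ij}(a),0)$ defines a homomorphism $\chi:St\to\bigcup\mathcal G_n$.

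The 2-form in $\chi(\mathbf h_{ij}(u))$ is zero, being a pullback from $\GG_m$. It follows that $\chi(\widetilde g)=(\jmath(g),0)$ for an elementary change. It also follows, by \eqref{PW-eq}, that
$$\chi\{u,v\}\,=\,(1,\ \dlog u\wedge\dlog v).$$
Finally, $(g,\mu)\mapsto(\jmath(g),2\mu)$ is a homomorphism $\mathcal G_N\to\mathcal G_{2N}$. Therefore
$$(g_1,0)\cdots(g_m,0)\,=\,(1,\ \tfrac12\dlog\kappa).$$
By Lemma \ref{type-lem}, this is the type of $\Phi_1\circ\cdots\circ\Phi_m$. It is also the type of $\sigma(\kappa)^{1/2}=\exp S(\frac12\dlog\kappa)$. \qed

\begin{thm}\label{gerbe-thm}
Let $X$ be smooth over a $\ZZ[1/2]$-algebra $\Lambda$.

(a) Sheaves of CDO with divided powers on open subsets of $X$ form a gerbe with band $\Aut$. It is induced from the $\Kc_2$-gerbe of class $c(X)$ by the homomorphism $\sigma^{1/2}:\Kc_2\to\Aut$.

(b) Let $\Lambda$ be a perfect field of characteristic $p>2$. Then the band is $\hK$. A sheaf of CDO with divided powers exists on $X$ if and only if $\ch_2(X)$ vanishes in $H^2(X,\hK)$. In that case the isomorphism classes of such sheaves form a torsor over $H^1(X,\hK)$, and each has automorphism group $H^0(X,\hK)$.
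\end{thm}

\Proof (a) Near a given point, any two coordinate systems $x,y$ are joined by a chain of elementary changes. Indeed, by the exchange lemma in the cotangent space we can pass from $x$ to a permutation of $y$, one coordinate at a time. A transposition is realized by the chain
$$(x^1,x^2),\quad(x^1+x^2,x^2),\quad(x^1+x^2,x^1),\quad(x^2,x^1).$$
By Proposition \ref{szego-prop}, the sheaves $\Dc_x$ and $\Dc_y$ are locally isomorphic, so we have a gerbe. Isomorphisms are $\hB$-linear, so the subsheaf $\Aut\subset1+I$ does not depend on the coordinates, and it is the band.

Let $\widetilde g\in\widetilde G$ be any lift of $\partial x/\partial y$. Locally, choose a chain from $x$ to $y$, write $\widetilde g=\kappa\,\widetilde g_1\cdots\widetilde g_m$ with $\kappa\in\Kc_2$, and put
$$\Phi(\widetilde g)\,=\,\sigma(\kappa)^{1/2}\,\Phi_1\circ\cdots\circ\Phi_m:\ \Dc_y\longrightarrow\Dc_x .$$
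This does not depend on the chain: close up two chains by the same third one and apply Lemma \ref{chain-lem} twice. It is then clear that $\Phi(\widetilde g\widetilde g')=\Phi(\widetilde g)\Phi(\widetilde g')$.

So $x\mapsto\Dc_x$ is a functor on the prestack whose objects are coordinate systems and whose morphisms are lifts of Jacobian matrices. The associated stack is the gerbe of lifts of the frame bundle. On automorphisms the functor is $\sigma^{1/2}$. This proves (a). Part (b) follows from (a) and Proposition \ref{aut-prop}(c). \qed

\vskip .2cm

For $\Lambda\supset\QQ$ we recover the gerbe of \cite{GMS1}, with class $\frac12\dlog c(X)$ in $H^2(X,\Omega^{2,\cl}_X)$. In characteristic $p$ we get the following.

\begin{cor}\label{chow-cor}
Let $X$ be smooth over a perfect field of characteristic $p>2$. If $X$ carries a sheaf of CDO with divided powers, then $c_1^2-2c_2$ lies in $p^rCH^2(X)$ for every $r$. If $CH^2(X)$ is finitely generated, then such a sheaf exists if and only if $\ch_2(X)=0$ in $CH^2(X)\otimes\ZZ_p$.
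\end{cor}

\Proof Reducing the Gersten resolution of $\Kc_2$ modulo $p^r$ gives a complex of flasque sheaves. So the projection $CH^2(X)\to CH^2(X)/p^r$ factors through $H^2(X,\Kc_2/p^r)$, hence through $H^2(X,\hK)$. This proves the first claim and the ``only if'' part. Conversely, $H^2(X,\hK)$ is a $\ZZ_p$-module, so a class of finite order prime to $p$ maps to zero in it. \qed

\subsection{Varieties over number fields.}

Let $F$ be a number field and $\Lambda=\Oc_F[1/M]$ with $M$ even. We use the following theorem of D.~V. and G.~V. Chudnovsky \cite{Chu}, see also \cite{Bos}. If a rational 1-form $\eta$ on a curve over $F$ is fixed by the Cartier operator modulo almost all primes, then $n\eta=\dlog\phi$ for some $n\geqslant1$ and some rational function $\phi$ over $\overline F$.

The next theorem says that integrality forces the vanishing, up to torsion, of the line bundles obtained by integrating $\ch_2$ over families of curves.

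\begin{thm}\label{number-thm}
Let $X$ be smooth over $\Lambda$ and carry a sheaf of CDO with divided powers. Let $Y$ be a smooth projective surface over $F$, with a morphism $e:Y\to X_F$ and a surjection $\pi:Y\to T$ onto a smooth projective curve. Then $\pi_*e^*c(X_F)$ is a torsion element of $\on{Pic}(T)$.
\end{thm}

\Proof On a smooth $\Lambda$-scheme, let $\Nc$ be the sheaf of closed 2-forms whose reductions modulo all maximal ideals of $\Lambda$ are fixed by $C$. It is preserved by pullbacks. By Proposition \ref{aut-prop}(b) and Lemma \ref{cartier-lem}, $f\mapsto\omega_f$ maps $\Aut$ to $\Nc$. Its composition with $\sigma$ is $\dlog$. So, by Theorem \ref{gerbe-thm}, the class $\dlog c(X)$ vanishes in $H^2(X,\Nc)$.

Represent $e^*c(X_F)$ by a zero-cycle $\zeta$ supported on a finite set $Z$. We view $\zeta$ as an element of $H^2_Z(Y,\Kc_2)$. After enlarging $M$, all these data extend over $\Lambda$, and $\zeta$ still represents $e^*c(X)$. We keep the same notation for the extensions. By the above,
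$$\dlog\zeta\,=\,\partial\xi\qquad\text{for some}\quad\xi\in H^1(Y-Z,\Nc).$$
Choose a dense affine open $T'\subset T$, disjoint from $\pi(Z)$, over which $\pi$ is smooth. Let $\eta$ be the image of $\xi$ under the trace map of Grothendieck duality
$$\tr_\pi:\ H^1(\pi^{-1}T',\Omega^2_Y)\longrightarrow H^0(T',\Omega^1_T).$$

Over $F$ the trace is defined above all of $T$. It commutes with the boundary maps of local cohomology, and takes the class $\dlog\zeta\in H^2_Z(Y,\Omega^2_Y)$ of the zero-cycle $\zeta$ to the class of the divisor $\pi_*\zeta$, up to sign. So $\eta$ has simple poles, and its divisor of residues is $\pm\pi_*\zeta$.

The trace over $T'$ commutes with reduction modulo a prime. On forms of top degree, $C$ is the trace map of the Frobenius morphism, so it commutes with $\tr_\pi$. The reduction of $\xi$ is fixed by $C$, hence so is that of $\eta$. By the theorem of the Chudnovskys, $n\eta=\dlog\phi$. Taking residues, we find that $n\pi_*\zeta$ is principal. \qed

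\begin{cor}\label{number-cor}
Let $X$ be a smooth projective variety over a number field $F$. Suppose that $CH_0(X_\CC)$ is supported on a curve; for example, let $X$ be rationally connected. The following are equivalent.

(i) For some even $M$, a smooth model of $X$ over $\Oc_F[1/M]$ carries a sheaf of CDO with divided powers.

(ii) $\ch_2(X)=0$ in $CH^2(X)\otimes\QQ$.

\noindent The implication (ii) $\Rightarrow$ (i) holds for every smooth $X$.
\end{cor}

\Proof Suppose that $n\,c(X)=0$. For $M$ sufficiently divisible, the same equality holds on the model, and $n$ is invertible. Since $\Aut$ is then uniquely $n$-divisible, Theorem \ref{gerbe-thm} gives (i).

Assume (i), and write $c=c(X)$. We are free to replace $F$ by a finite extension. As $\dlog c=0$, the cycle $c$ is homologically trivial over $\QQ$. By \cite{BS}, a multiple of the diagonal of $X$ is rationally equivalent to a sum of a cycle on $D\times X$ and a cycle on $X\times C'$, where $D$ is a divisor and $C'$ a curve. By specialization this holds over $\overline F$. Let $j:\widetilde D\to X$ be a resolution of $D$. A further multiple of the first cycle lifts to a cycle $\Xi$ on $\widetilde D\times X$. The second cycle acts by zero on $CH^2(X)$, because its action factors through $CH^2$ of a curve. So a non-zero multiple of $c$ equals $j_*L$, where $L=\Xi^*c$ is a numerically trivial divisor class on $\widetilde D$.

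Let $T$ be a general complete intersection curve in a component of $\widetilde D$. The restriction of $\Xi$ to $T\times X$ is a combination of surfaces. Resolving them, we write $L|_T$ as a combination of classes $\pi_*e^*c$. A surface which does not dominate $T$ contributes zero, since $\deg e^*c=0$. The others contribute torsion, by Theorem \ref{number-thm}. So $L|_T$ is torsion. By the Lefschetz theorem, restriction to $T$ has finite kernel on $\on{Pic}^0$ of the component. Hence $L$ is torsion, and so is $c$. \qed

\begin{exa}
Let $E$ be an elliptic curve with origin $O$ and a rational point $P$. On $E\times\PP^1$ consider the line bundle $L=\Oc(P-O)\boxtimes\Oc(1)$, and let $X_P=\PP(\Oc\oplus L)$. Write $h$ for the class of a point of $\PP^1$. Then
$$c_1^2-2c_2\,=\,c_1(L)^2\,=\,2\,(P-O)\cdot h ,$$
and $\on{Pic}(E)\cdot h$ is a direct summand of $CH^2(X_P)$. The class of $P-O$ in $H^1(E,\Omega^1_E)$ is zero, so $\dlog c(X_P)=0$. Over a field of characteristic 0, therefore, $X_P$ carries a sheaf of CDO for every $P$.

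With divided powers the answer depends on $P$. Over a finite field of characteristic $p>2$, such a sheaf exists if and only if the order of $P$ is prime to $p$, by Corollary \ref{chow-cor}. Over a number field, it exists on a model over some $\Oc_F[1/M]$ if and only if $P$ has finite order, by Corollary \ref{number-cor}.
\end{exa}

\end{document}
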